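\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Warm-Starting All-Pairs Shortest Paths Faster and with a Smaller Prediction Error}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Shortest paths}
\keywords{All-pairs shortest paths, algorithms with predictions}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\DontPrintSemicolon
\SetArgSty{upshape}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\otilde}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\via}{via}
\newtheorem{open}{Open Problem}

\begin{document}
\maketitle

\begin{abstract}
Polak and Schmidt (2026) showed that All-Pairs Shortest Paths (APSP) can be solved in time $\bigo(n^{2.83}+\eta n)$, given a prediction of the vertices of smallest detour for each pair. Their error $\eta$ counts the pairs whose estimated distance is wrong or cannot be verified. The recent bounds on matrix multiplication lower their exponent to $2.795$.

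We improve both terms, using the same kind of prediction. For polynomially bounded integer weights we give a deterministic algorithm with running time $\bigo(n^{2+\omega/3+\eps}+|U|n)\le\bigo(n^{2.75+\eps}+|U|n)$, where $U$ contains only the unverifiable pairs. Wrong estimates are no longer charged, which answers their first open problem.

A second, Las Vegas algorithm has the same exponent and an error measure that refers only to true distances: the least number of pairs that cover all omissions of the prediction. This error is at most $\eta$, and it can be $1$ when $\eta=\Theta(n^2)$. It also admits a $(4,4)$-bicriteria learning algorithm, and a variant of it forgives polynomially many omissions for every pair. The two smaller errors apply to real weights as well, with exponent $2.795$.
\end{abstract}

\section{Introduction}

In the All-Pairs Shortest Paths (APSP) problem we receive a directed graph $G=(V,E,w_G)$ with $n$ vertices and no negative cycle, and we must output all distances $d(u,v)$. The classical algorithms take cubic time. Alman and Vassilevska Williams~\cite{AVW26} recently obtained time $\bigo(n^{2.9995})$ for polynomially bounded integer weights, and their method is being refined; for example, Saha and Ye~\cite{SY26} reach $\otilde(n^{2.9964})$.

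Larger savings are possible if the algorithm is \emph{warm-started}, that is, given an untrusted prediction learned from earlier instances~\cite{MV20,DILMV21}. The output must be correct for every prediction, and the running time should be small for an accurate one. Polak and Schmidt~\cite{PS26} gave the first such algorithm for APSP. Their prediction names, for every pair of vertices, $q$ intermediate vertices that are expected to cause the smallest detours. For a parameter $p\le q$ and a prediction error $\eta$, their algorithm takes time
\[\bigo\big(n^2(q+\log n)+n^{3.66}/p+\eta n\big),\]
which is $\bigo(n^{2.83}+\eta n)$ for the best $p$ and $q$. We revisit both parts of this bound.

\begin{center}\itshape
How much work remains when the prediction is good,\\ and which of its mistakes must be paid for?
\end{center}

\subparagraph{What do the new matrix multiplication bounds give?}
Following the co-nondeterministic algorithm of Chan, Vassilevska Williams, and Xu~\cite{CVX23}, the algorithm of~\cite{PS26} computes $\otilde(n/p)$ dominance products. If one such product takes time $n^{\delta+o(1)}$, the resulting exponent is $(3+\delta)/2$. It is now known that $\omega\le 9/4$~\cite{OpenAI26}, and the rectangular extension of this bound, used in Yuster's algorithm~\cite{Yuster09}, gives $\delta\le(13-\sqrt7)/4<2.589$~\cite[Section~7]{Uzn26}. The bound to beat is therefore $\bigo(n^2q+n^{3.589}/p+\eta n)$, or $\bigo(n^{2.795}+\eta n)$. Polak and Schmidt remark that the exponent $2+\omega/3$ of~\cite{CVX23} could be reached with a richer prediction, at the cost of new sources of error. For integer weights we reach it with the original prediction and a smaller error.

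\subsection{Our contribution}

We recall the definitions of~\cite{PS26} and then state our results. Unless we say otherwise, weights are integers of absolute value $n^{\bigo(1)}$.

\subparagraph*{Certificate.}
A \textbf{\emph{certificate}} $C$ assigns to each pair $(u,v)\in V^2$ a set $C[u,v]\subseteq V$ of $q$ vertices. For a matrix $M$ we write
\[\via_M(u,w,v)\coloneqq M[u,w]+M[w,v].\]
The detour of $w$ is $\via_M(u,w,v)-M[u,v]$. Detours are only ever compared for a fixed pair $(u,v)$, so we compare the values $\via_M$ instead. This also makes sense when $M[u,v]=\infty$. The true distance matrix is denoted by $D^*$.

\subparagraph*{Distance estimates and unverifiable pairs.}
The \textbf{\emph{distance estimate matrix}} $D$ is the entrywise largest matrix such that $D\le w_G$ and $D[u,v]\le\via_D(u,w,v)$ for all $w\in C[u,v]$. Since $D^*$ satisfies these inequalities, $D^*\le D$.\footnote{In~\cite{PS26}, $D$ is the largest matrix above $D^*$ that solves the corresponding equations $D[u,v]=\min\{w_G(u,v),\min_{w\in C[u,v]}\via_D(u,w,v)\}$. The right-hand side is monotone in $D$, so the largest solution of the inequalities solves the equations, and the two definitions agree.}
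For $1\le p\le q$, a pair $(u,v)$ is \textbf{\emph{unverifiable}} if some $w\notin C[u,v]$ satisfies
\[\big|\{c\in C[u,v]\colon \via_D(u,c,v)\le\via_D(u,w,v)\}\big|<p.\]
Let $U$ be the set of unverifiable pairs. The error of~\cite{PS26} is
\[\eta\coloneqq\big|\,U\cup\{(u,v)\colon D[u,v]\ne d(u,v)\}\,\big|.\]
Open Problem~1 of~\cite{PS26} asks whether the second set can be dropped. Our first theorem drops it and also lowers the cost of verification.

\begin{theorem}\label{thm:det}
For every fixed $\eps>0$ there is a deterministic algorithm that, given $G$, $C$, and $p\le q$, computes APSP in $G$ in time
\[\bigo\big(n^2q+n^{2+\omega/2+\eps}/\sqrt p+|U|\cdot n\big).\]
For $p,q=\Theta(n^{\omega/3})$ this is $\bigo(n^{2+\omega/3+\eps}+|U|n)$. For $p,q=\Theta(n^{3/4})$ it is $\bigo(n^{2.75+\eps}+|U|n)$.
\end{theorem}

For small $\eps$, this bound is at most $\bigo(n^2q+n^{3.589}/p+\eta n)$ for all $p\le q$, and it is useful for much smaller certificates. The verification term is subcubic once $p$ is polynomially larger than $n^{1/4}$, where $n^{0.589}$ was needed before. For $p,q=\Theta(\sqrt n)$, the setting of the experiments in~\cite{PS26}, it is $n^{2.875+\eps}$ instead of $n^{3.089}$.

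\subparagraph*{An error defined by true distances.}
The set $U$ still depends on the auxiliary matrix $D$. Our second measure does not. Call $w$ \textbf{\emph{essential}} for $(u,v)$ if
\[\big|\{x\in V\colon\via_{D^*}(u,x,v)\le\via_{D^*}(u,w,v)\}\big|\le p.\]
A pair has at most $p$ essential vertices. A \textbf{\emph{miss}} is a triple $(u,w,v)$ such that $w$ is essential for $(u,v)$ and $w\notin C[u,v]$. The \emph{sides} of a triple $(u,w,v)$ are the pairs $(u,v)$, $(u,w)$, and $(w,v)$.

Let $g\ge0$ be an integer. A set $Z\subseteq V^2$ is a \emph{$g$-cover} of a family of triples if, for every $(u,v)$, at most $g$ triples $(u,w,v)$ of the family have no side in $Z$. The \textbf{\emph{cover error}} $\tau_g=\tau_g(G,C,p)$ is the least size of a $g$-cover of the misses. Thus $\tau_0$ is the least number of pairs that include a side of every miss, and $\tau_g$ forgives $g$ further misses per pair.

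Clearly, $\tau_g\le\tau_0$, and $\tau_0$ is at most the number of pairs $(u,v)$ for which $C[u,v]$ lacks an essential vertex. In \Cref{lem:compare} we show that $\tau_0\le\eta$, and we give instances with $\eta=\Theta(n^2)$, $|U|=\Theta(n)$, and $\tau_0=1$.

For $\gamma\in[0,1]$, let $\omega_\gamma\coloneqq\gamma+\omega(1,1-\gamma,1)$, so that $\omega_0=\omega$.

\begin{theorem}\label{thm:cover}
For all fixed $\gamma\in[0,1]$ and $\eps>0$ there is a Las Vegas algorithm that, given $G$, $C$, $p$, and $g=\bigo(n^\gamma)$, computes APSP in $G$ in expected time
\[\otilde\big(n^2q+n^{2+\omega_\gamma/2+\eps}/\sqrt p+\tau_g\cdot n\big).\]
In particular, for $\gamma\le1/2$ and suitable $p$ and $q=\Theta(p)$, the expected time is
\[\otilde\Big(n^{\frac83+\frac1{12(1-\gamma)}+\eps}+\tau_g n\Big).\]
\end{theorem}

For $\gamma=0$ this is $\otilde(n^{2.75+\eps}+\tau_0n)$. For $\gamma=0.48$ the first term is $\bigo(n^{2.827})$. So we stay below the original exponent $2.83$ even if \emph{every} set $C[u,v]$ lacks $n^{0.48}$ essential vertices.

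The faster verification needs integer weights, but the smaller errors do not. For real weights, \Cref{cor:real} gives the bounds $\bigo(n^{2.795}+|U|n)$ and $\otilde(n^{2.795}+\tau_0n)$.

\subparagraph*{Algorithm outline.}
The algorithm for \Cref{thm:det} keeps the three stages of~\cite{PS26}; see \Cref{alg:det}. The first stage computes the estimates, essentially as there.

The second stage picks, as in~\cite{CVX23,PS26}, a set of $\otilde(n/p)$ \emph{pivots}. It counts for each pair the intermediate vertices that beat the pivot of that pair, and it compares this count with the certificate. Instead of one dominance product per pivot, we handle all pivots together by counting modulo an integer $m$. This is the method of Carmosino et al.~\cite{CGIMPS16}, whose verifier must be told the false positives. We can list them ourselves, because Fredman's trick~\cite{Fredman76} turns the false positives of a fixed pivot and a fixed intermediate vertex into collisions between two lists. With $\rho$ pivots, counting costs about $mn^\omega$ and listing about $\rho n^3/m$. The total therefore grows like $\sqrt\rho$ rather than $\rho$.

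Listing false positives with the help of structure in the input also underlies the algorithm for monotone min-plus products~\cite{CDXZ22}. The structure we use is low select-plus rank in the sense of Fischer~\cite{Fischer26}. Building on~\cite{AFJVX25}, he computes min-plus products of rank $\rho$ in time $n^{3+o(1)}(\rho/n^{3-\omega})^{\Omega(1)}$. We need counts and an explicit exponent, and we do not use his theorem.

The third stage rests on one observation: if $D[u,v]$ is wrong, then some \emph{prefix} of a shortest path from $u$ to $v$ fails verification. Hence a verified pair $(u,v)$ only needs to be relaxed with the vertices $x$ for which $(u,x)$ failed. This amounts to $\bigo(|U|n)$ relaxations, however many estimates are wrong.

\begin{algorithm}[t]
\caption{The algorithm for \Cref{thm:det}, for non-negative weights}\label{alg:det}
\KwInput{Graph $G$, certificate $C$, parameter $p$}
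\KwOutput{Distance matrix $D^*$}
$\bar D\gets$ closure of $\bar w$ under $C$\tcp*{Stage 1, \Cref{lem:estimates}}
$F\gets$ pairs that fail verification\tcp*{Stage 2, \Cref{lem:verify}}
\ForEach(\tcp*[f]{Stage 3, \Cref{lem:repair}}){$(u,v)\in V^2$}{
  \leIf{$(u,v)\in F$}{$S[u,v]\gets V$}{$S[u,v]\gets\{x\colon(u,x)\in F\}$}
}
\Return{the closure of $\bar D$ under $S$, with entries equal to $L$ replaced by $\infty$}
\end{algorithm}

For \Cref{thm:cover} we choose random pivots, compute their exact distances, and use repeated squaring. Overestimating distances can only shrink the set of vertices that beat a pivot. So, in every round, each such vertex that the certificate omits is a miss. We find these omissions by imitating the greedy approximation algorithm for hitting set with sets of size three.

\subsection{Learnability}

Polak and Schmidt prove that minimizing the total error $\eta$ over a collection of training graphs is NP-hard. Their Open Problem~2 asks for a bicriteria approximation. For the cover error, constant factors are achievable.

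\begin{theorem}\label{thm:learn}
There is a polynomial-time algorithm that, given graphs $G_1,\dots,G_N$ on $V$ and parameters $p\le q$, outputs a certificate $\hat C$ with sets of size at most $4q$ such that
\[\sum_i\tau_0(G_i,\hat C,p)\le4\min_C\sum_i\tau_0(G_i,C,p)\le4\min_C\sum_i\eta(G_i,C,p),\]
where $C$ ranges over certificates with sets of size $q$. Given also $g\ge1$, it outputs $\hat C$ with sets of size at most $5q$ such that $\sum_i\tau_{5g}(G_i,\hat C,p)\le5\min_C\sum_i\tau_g(G_i,C,p)$.
\end{theorem}

We do not bound the error $\eta$ of $\hat C$ itself. The theorem nevertheless serves the purpose of that open problem. When \Cref{thm:cover} is run with $\hat C$, its average error term is within polylogarithmic factors of the one that the best certificate achieves in~\cite{PS26}. There are at most $2^{n^3}$ certificates and the error lies in $[0,n^2]$. By Hoeffding's inequality, $\bigo(n^5)$ independent training graphs therefore suffice to estimate all expected errors to within an additive $n$.

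\subsection{Open problems}

Our results fall short in two respects.

\subparagraph{The exponent.}
For integer weights, the hashing method of~\cite{CGIMPS16} gives a nondeterministic verifier with exponent $(3+\omega)/2\le2.625$. We do not reach this bound, because we list the false positives of all $\rho$ pivots although each pair uses only one.

\begin{open}
Is there a warm-start algorithm with running time $\otilde(n^{(3+\omega)/2+\eps}+\tau_0n)$?
\end{open}

\subparagraph{Real weights.}
Counting modulo $m$ has no direct analogue when weights can only be added, subtracted, and compared. Our exponent for real weights is just the one that the verification of~\cite{PS26} has with current matrix multiplication.

\begin{open}
Does \Cref{thm:det} hold for real weights?
\end{open}

\subsection{Notation and preliminaries}

We identify $V$ with $\{1,\dots,n\}$ and view $w_G$ as a matrix, with $0$ on the diagonal and $\infty$ for non-edges. The indicator of a statement $\mathcal S$ is $[\mathcal S]$, and $\otilde$ hides factors polylogarithmic in $n$. For integer weights we work in the word RAM with $\bigo(\log n)$-bit words.

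The exponent of multiplying an $n\times n^\kappa$ matrix by an $n^\kappa\times n$ matrix over $\mathbb Q$ is $\omega(1,\kappa,1)$. We have $2+\gamma\le\omega_\gamma\le3$. For numerical values we use the bound $\omega(1,\kappa,1)\le1+\kappa+1/(4\kappa)$ for $\kappa\ge1/2$~\cite[Corollary~1.2]{Uzn26}, whose case $\kappa=1$ is due to~\cite{OpenAI26}. It gives
\begin{equation}\label{eq:omega}
\omega_\gamma\le2+\frac1{4(1-\gamma)}\qquad\text{for }0\le\gamma\le1/2.
\end{equation}
We also use a standard fact (see, e.g., \cite{AGM97,Zwick02}): if the entries are polynomials of degree less than $m$ with polynomially bounded integer coefficients, the product takes time $\otilde(m\cdot n^{\omega(1,\kappa,1)+\eps})$.

Until \Cref{sec:weights}, all weights are non-negative. Let $L$ be one plus $n$ times the largest edge weight, so that every finite distance is less than $L$. A bar denotes entrywise capping at $L$, that is, $\bar M\coloneqq\min\{M,L\}$, and we write $\bar w$ for the capped matrix $w_G$. The complete graph $\bar G$ with weights $\bar w$ has distance matrix $\bar D^*$, from which $D^*$ can be read off. Capping keeps our numbers polynomially bounded. We need it because entries of $D$ are lengths of walks, which may repeat vertices. For non-negative $M$,
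\begin{equation}\label{eq:cap}
\via_{\bar M}(u,w,v)\le\via_M(u,w,v),\quad\text{with equality if }\via_{\bar M}(u,w,v)<L.
\end{equation}

\subsection{Organization}

\Cref{sec:stage1,sec:stage2,sec:stage3} present the three stages and prove \Cref{thm:det}. \Cref{sec:cover} proves \Cref{thm:cover}. \Cref{sec:weights} treats negative and real weights, and \Cref{sec:learn} proves \Cref{thm:learn}.

\section{Stage 1: Computing capped estimates}\label{sec:stage1}

Given a matrix $M_0$ and sets $S[u,v]\subseteq V$, the \emph{closure of $M_0$ under $S$} is the entrywise largest matrix $M\le M_0$ such that $M[u,v]\le\via_M(u,w,v)$ for all $w\in S[u,v]$. For example, $D$ is the closure of $w_G$ under $C$. The next lemma is Stage~1 of~\cite{PS26}, stated for sets of arbitrary sizes. It is also an instance of Knuth's generalization of Dijkstra's algorithm~\cite{Knuth77}.

\begin{lemma}\label{lem:closure}
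The closure of a non-negative matrix $M_0$ under $S$ exists and can be computed with $\bigo(n^2\log n+\sum_{u,v}|S[u,v]|)$ additions, comparisons, and other elementary steps.
\end{lemma}
\begin{proof}
Start with $M=M_0$ and put all pairs in a Fibonacci heap~\cite{FT87}, keyed by $M$. Repeatedly extract a pair $e$ of minimum key. For every triple $(u,w,v)$ with $w\in S[u,v]$ and $e\in\{(u,w),(w,v)\}$, set $M[u,v]\gets\min\{M[u,v],\via_M(u,w,v)\}$.

\subparagraph*{Running time.}
The lists of triples for all pairs $e$ are built in one pass over $S$. Each triple is relaxed at most twice, and there are $n^2$ extractions.

\subparagraph*{Correctness.}
Every value written while processing $e$ is at least $M[e]$, by non-negativity. Hence keys are extracted in non-decreasing order, and an extracted entry never changes. The triple $(u,w,v)$ is relaxed when the later of $(u,w)$ and $(w,v)$ is extracted, so its inequality holds at the end. Finally, let $M'\le M_0$ satisfy all the inequalities. Each relaxation preserves $M'\le M$, so the output is the largest such matrix.
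\end{proof}

\begin{lemma}\label{lem:estimates}
The matrix $\bar D$ is the closure of $\bar w$ under $C$. It can be computed in time $\bigo(n^2(q+\log n))$.
\end{lemma}
\begin{proof}
Let $M$ be this closure. We have $\bar D\le\bar w$, and for $w\in C[u,v]$ we have $\bar D[u,v]\le\min\{\via_D(u,w,v),L\}\le\via_{\bar D}(u,w,v)$. Hence $\bar D\le M$. Conversely, $M\le w_G$ satisfies the inequalities that define $D$, so $M\le D$. Also $M\le L$, and thus $M\le\bar D$. The time bound is that of \Cref{lem:closure}.
\end{proof}

\section{Stage 2: Verification with all pivots at once}\label{sec:stage2}

We say that a $V\times V$ matrix $T$ is \emph{given with rank $\rho$} if we have a $V\times\{1,\dots,\rho\}$ matrix $X$, a $\{1,\dots,\rho\}\times V$ matrix $Y$, and indices $r_{uv}$ such that
\[T[u,v]=X[u,r_{uv}]+Y[r_{uv},v]\qquad\text{for all }u,v\in V.\]
This is a select-plus decomposition in the sense of~\cite{Fischer26}. We always have $\rho\le n+1$, and the entries of $X$ and $Y$ are polynomially bounded non-negative integers, except that \Cref{lem:equal} also allows negative ones.

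A \emph{$\gamma$-partition} divides $V$ into $\bigo(n^\gamma)$ classes of size $\bigo(n^{1-\gamma})$. The next two lemmas compute weighted counts for each class separately. For \Cref{thm:det} the case of one class and unit labels suffices.

\begin{lemma}\label{lem:equal}
Fix $\gamma\in[0,1]$ and $\eps>0$. Suppose we have polynomially bounded integer matrices $A$ and $B$, a matrix $T$ given with rank $\rho$, a $\gamma$-partition, and labels $\lambda_w\in\{1,\dots,n\}$. Then the sums
\[\sum_{w\in K}\lambda_w\big[A[u,w]+B[w,v]=T[u,v]\big],\]
for all $u,v\in V$ and all classes $K$, can be computed deterministically in time $\bigo(\sqrt\rho\,n^{(3+\omega_\gamma)/2+\eps})$.
\end{lemma}
\begin{proof}
For $u,w,v\in V$ and $r\in\{1,\dots,\rho\}$, let
\[\Delta(u,w,v,r)\coloneqq\big(A[u,w]-X[u,r]\big)-\big(Y[r,v]-B[w,v]\big).\]
The indicator in the statement is $[\Delta(u,w,v,r_{uv})=0]$. A quadruple $(u,w,v,r)$, with any $r$, is a \emph{false positive} for a modulus $m$ if $\Delta(u,w,v,r)$ is a nonzero multiple of $m$. Let $\Phi(m)$ be the number of false positives.

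\subparagraph*{Listing false positives.}
Fix $w$ and $r$, and let $\alpha_u=A[u,w]-X[u,r]$ and $\beta_v=Y[r,v]-B[w,v]$. Sort the vertices $v$ by $\beta_v\bmod m$, breaking ties by $\beta_v$. For each $u$, the vertices with $\beta_v\equiv\alpha_u\pmod m$ form an interval of this order, and those with $\beta_v=\alpha_u$ form a subinterval. The false positives are the difference of the two, and binary search finds the endpoints. Doing this for all $w$ and $r$, we compute $\Phi(m)$ in time $\otilde(\rho n^2)$. We can list all false positives in additional time $\bigo(\Phi(m))$.

\subparagraph*{Choosing the modulus.}
We build $m$ from small primes, a familiar derandomization (cf.~\cite{CL15,FKP24}). Let $P=\lceil\sqrt{\rho n^{3-\omega_\gamma}}\,\rceil=\bigo(n)$ and $Q=\lceil n^\eps\rceil$. The set $\mathcal P$ of primes in $(Q,2Q]$ has size $\Omega(Q/\log n)$. Start with $m=1$. While $m<P$, find $\pi\in\mathcal P$ that minimizes $\Phi(m\pi)$, and replace $m$ by $m\pi$.

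A false positive for $m\pi$ is a false positive for $m$ such that $\pi$ divides $\Delta/m$. This quotient is a nonzero, polynomially bounded integer, so it has $\bigo(1)$ prime factors in $\mathcal P$. Hence $\sum_{\pi\in\mathcal P}\Phi(m\pi)=\bigo(\Phi(m))$, and the chosen prime satisfies $\Phi(m\pi)=\bigo(\log n)\cdot\Phi(m)/\pi$. There are $\bigo(1)$ steps, and $\Phi(1)\le\rho n^3$. So in the end
\[P\le m\le2QP\qquad\text{and}\qquad\Phi(m)=\otilde(\rho n^3/P).\]

\subparagraph*{Counting.}
For each class $K$, multiply the $V\times K$ matrix with entries $\lambda_w\xi^{A[u,w]\bmod m}$ by the $K\times V$ matrix with entries $\xi^{B[w,v]\bmod m}$, where $\xi$ is an indeterminate. Reduce the result modulo $\xi^m-1$. In entry $(u,v)$, the coefficient of $\xi^{T[u,v]\bmod m}$ is
\[\sum_{w\in K}\lambda_w\big[\Delta(u,w,v,r_{uv})\equiv0\pmod m\big].\]
Now list the false positives. For each false positive $(u,w,v,r)$ with $r=r_{uv}$, subtract $\lambda_w$ from the sum for $(u,v)$ and the class of $w$. Exactly the required sums remain.

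\subparagraph*{Running time.}
Choosing $m$ takes time $\otilde(Q\rho n^2)$, the products take $\otilde(QPn^{\omega_\gamma+\eps})$, and the listing takes $\otilde(\rho n^2+\rho n^3/P)$. Since $\rho\le n+1$ and $2\le\omega_\gamma\le3$, each of these is $\otilde(\sqrt\rho\,n^{(3+\omega_\gamma)/2+2\eps})$. Rescaling $\eps$ finishes the proof.
\end{proof}

We pass from equalities to inequalities by looking at binary prefixes, as in~\cite{VWW13,CVX23}. The version below preserves both the counts and the rank.

\begin{lemma}\label{lem:count}
Fix $\gamma\in[0,1]$ and $\eps>0$. Suppose we have a polynomially bounded non-negative integer matrix $M$, a matrix $T$ given with rank $\rho$, a $\gamma$-partition, and labels $\lambda_w\in\{1,\dots,n\}$. Then the sums
\[\sum_{w\in K}\lambda_w\big[\via_M(u,w,v)<T[u,v]\big],\]
for all $u,v\in V$ and all classes $K$, can be computed deterministically in time $\bigo(\sqrt\rho\,n^{(3+\omega_\gamma)/2+\eps})$.
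\end{lemma}
\begin{proof}
Double $M$, $X$, and $Y$, so that all entries are even and lie in $[0,2^\Lambda)$ for some $\Lambda=\bigo(\log n)$. For four such numbers $a,b,x,y$, let
\[s_j=\lfloor x/2^j\rfloor+\lfloor y/2^j\rfloor-\lfloor a/2^j\rfloor-\lfloor b/2^j\rfloor\qquad\text{and}\qquad t_j=s_j-2s_{j+1}\in\{-2,\dots,2\}.\]
Then $a+b<x+y$ if and only if $s_0\ge2$. Moreover, $s_\Lambda=0$, and $s_{j+1}\ge2$ implies $s_j\ge2$. So the number of indices $0\le j<\Lambda$ with $s_j\ge2>s_{j+1}$ is exactly $[a+b<x+y]$. The condition on $j$ says that
\[(s_{j+1},t_j)\in\{(0,2),(1,0),(1,1),(1,2)\},\]
which is equivalent to $5s_{j+1}+t_j\in\{2,5,6,7\}$.

Define $f_j(z)=5\lfloor z/2^{j+1}\rfloor+(\lfloor z/2^j\rfloor\bmod2)$. Then $5s_{j+1}+t_j=f_j(x)+f_j(y)-f_j(a)-f_j(b)$, and therefore
\[[a+b<x+y]=\sum_{j=0}^{\Lambda-1}\ \sum_{c\in\{2,5,6,7\}}\big[f_j(a)+f_j(b)=(f_j(x)-c)+f_j(y)\big].\]
For each $j$ and $c$, apply \Cref{lem:equal} with $A=B=f_j(M)$, with $f_j(X)-c$ and $f_j(Y)$ in place of $X$ and $Y$, and with the same indices $r_{uv}$. Add up the $\bigo(\log n)$ results.
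\end{proof}

Given $M$ and $T$, call a triple $(u,w,v)$ \emph{low} if $\via_M(u,w,v)<T[u,v]$. Call it \emph{hidden} if it is low and $w\notin C[u,v]$. \Cref{lem:count} counts the low triples of every pair. Subtracting those in the certificate, in time $\bigo(n^2q)$, gives the number of hidden triples of every pair. Apart from this subroutine and the cap, our verification is that of~\cite{PS26}.

\begin{lemma}\label{lem:verify}
Given $\bar D$, $C$, and $p$, we can deterministically compute a set $F\subseteq U$ such that $\bar D[u,v]\le\via_{\bar D}(u,w,v)$ for all $(u,v)\notin F$ and all $w\in V$. The running time is $\bigo(n^2q+n^{2+\omega/2+\eps}/\sqrt p)$.
\end{lemma}
\begin{proof}
Let $C'[u,v]$ consist of $p$ vertices $c\in C[u,v]$ with the smallest values $\via_{\bar D}(u,c,v)$. Compute a set $R$ that intersects all the sets $C'[u,v]$, by repeatedly adding a vertex that lies in the most sets not yet hit. For each pair, fix a pivot $r\in R\cap C'[u,v]$ and set
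\[T[u,v]\coloneqq\min\{L,\via_{\bar D}(u,r,v)\}.\]
This matrix is given with rank $|R|+1$: use the columns and rows of $\bar D$ indexed by $R$, and one more index for the constant $L+0$. Output the set $F$ of pairs that have a hidden triple with respect to $M=\bar D$ and $T$.

\subparagraph*{Running time.}
Linear-time selection finds all sets $C'[u,v]$ in time $\bigo(n^2q)$. Each greedy step hits at least a $p/n$ fraction of the remaining sets, so $|R|=\otilde(n/p)$. With one counter per vertex, the greedy algorithm takes time $\bigo(n^2p)$. \Cref{lem:count} with $\gamma=0$ gives the remaining term.

\subparagraph*{Correctness.}
Let $(u,v)\notin F$ and $w\in V$. If $w\in C[u,v]$, the inequality holds by \Cref{lem:estimates}. Otherwise $(u,w,v)$ is not low, so $\via_{\bar D}(u,w,v)\ge T[u,v]$. We have $T[u,v]\ge\bar D[u,v]$, because $\bar D\le L$ and the pivot lies in $C[u,v]$.

Now let $(u,w,v)$ be hidden, and let $r$ be the pivot of $(u,v)$. Suppose that $c\in C[u,v]$ satisfies $\via_D(u,c,v)\le\via_D(u,w,v)$. Since $\via_{\bar D}(u,w,v)<L$, \eqref{eq:cap} gives
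\[\via_{\bar D}(u,c,v)\le\via_D(u,c,v)\le\via_D(u,w,v)=\via_{\bar D}(u,w,v)<\via_{\bar D}(u,r,v).\]
Hence $c\in C'[u,v]\setminus\{r\}$. There are fewer than $p$ such vertices, so $(u,v)\in U$.
\end{proof}

\section{Stage 3: Repairing through prefixes}\label{sec:stage3}

The last stage of~\cite{PS26} spends linear time on every entry that changes. We decide in advance which relaxations can matter, and then call \Cref{lem:closure} once.

\begin{lemma}\label{lem:repair}
Let $\bar D^*\le M_0\le\bar w$, and let $F\subseteq V^2$ be such that $M_0[u,v]\le\via_{M_0}(u,w,v)$ for all $(u,v)\notin F$ and all $w\in V$. Given $M_0$ and $F$, we can compute $\bar D^*$ in time $\bigo(n^2\log n+|F|n)$.
\end{lemma}
\begin{proof}
Set $S[u,v]=V$ if $(u,v)\in F$, and $S[u,v]=\{x\colon(u,x)\in F\}$ otherwise. Output the closure $M$ of $M_0$ under $S$.

\subparagraph*{Running time.}
The sets of the first kind have total size $|F|n$. Each $(u,x)\in F$ contributes to at most $n$ sets of the second kind. The bound follows from \Cref{lem:closure}.

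\subparagraph*{Correctness.}
The matrix $\bar D^*$ lies below $M_0$ and satisfies the triangle inequality, so $\bar D^*\le M$. We prove $M[u,v]\le\bar D^*[u,v]$ by induction on the least number $\ell$ of edges on a shortest path from $u$ to $v$ in $\bar G$. For $\ell\le1$, this follows from $M\le\bar w$. For $\ell\ge2$, let $u=x_0,x_1,\dots,x_\ell=v$ be such a path.

Suppose that $x_i\in S[u,v]$ for some $0<i<\ell$. The induction hypothesis applies to $(u,x_i)$ and $(x_i,v)$, so $M[u,v]\le\via_M(u,x_i,v)=\bar D^*[u,v]$.

Otherwise, by the definition of $S$, none of the pairs $(u,x_1),\dots,(u,x_\ell)$ lies in $F$. For $1\le i\le\ell$ we then have
\[M_0[u,x_i]\le M_0[u,x_{i-1}]+M_0[x_{i-1},x_i]\le M_0[u,x_{i-1}]+\bar w(x_{i-1},x_i).\]
As $M_0[u,u]=0$, summing gives $M[u,v]\le M_0[u,v]\le\bar D^*[u,v]$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:det}]
Make the weights non-negative as in \Cref{sec:weights}. Compute $\bar D$ by \Cref{lem:estimates} and $F\subseteq U$ by \Cref{lem:verify}. Then apply \Cref{lem:repair} with $M_0=\bar D$. The terms $n^2\log n$ are absorbed, since $n^{2+\omega/2}/\sqrt p\ge n^{2.5}$. The two special cases follow by substitution and from $\omega\le9/4$.
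\end{proof}

\section{Paying only for a cover of the misses}\label{sec:cover}

We first compare the cover error with the earlier measures.

\begin{lemma}\label{lem:compare}
We always have $\tau_0\le\eta$. For all even $n$ and $4\le p\le q<n$, there is an instance with $\eta=\Theta(n^2)$, $|U|=n-2$, and $\tau_0=1$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of pairs counted by $\eta$, and suppose that a miss $(u,w,v)$ has no side in $Z$. Then $\via_D(u,w,v)=\via_{D^*}(u,w,v)$. Since $(u,v)\notin U$ and $w\notin C[u,v]$, at least $p$ vertices $c\in C[u,v]$ satisfy
\[\via_{D^*}(u,c,v)\le\via_D(u,c,v)\le\via_D(u,w,v)=\via_{D^*}(u,w,v).\]
Together with $w$ these are $p+1$ vertices, so $w$ is not essential, a contradiction. Hence $Z$ is a $0$-cover of the misses.

For the example, take unit-weight edges $s_i\to a\to b\to t_j$, for $1\le i,j\le n/2-1$. Let every $C[u,v]$ contain $u$, $v$, $a$, and $b$, except that $a\notin C[s_i,b]$ and $b\notin C[a,t_j]$. Then $D=w_G$, so all estimates $D[s_i,t_j]$ are wrong. An omitted vertex with an infinite value of $\via$ is not essential and does not make a pair unverifiable. So $U$ consists of the pairs $(s_i,b)$ and $(a,t_j)$, and the misses are the triples $(s_i,a,b)$ and $(a,b,t_j)$. Every miss has the side $(a,b)$.
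\end{proof}

The main step is to list all hidden triples in time governed by their smallest cover, which the algorithm does not know.

\begin{lemma}\label{lem:list}
Fix $\gamma\in[0,1]$ and $\eps>0$. Let $M$ and $T$ be as in \Cref{lem:count}, and let $g=\bigo(n^\gamma)$. There is a Las Vegas algorithm that lists all hidden triples. If they have a $g$-cover $Z$, its expected running time is
\[\otilde\big(n^2q+\sqrt\rho\,n^{(3+\omega_\gamma)/2+\eps}+|Z|n\big).\]
\end{lemma}

\begin{algorithm}[t]
\caption{Listing the hidden triples, as in \Cref{lem:list}}\label{alg:list}
\KwInput{Matrices $M$ and $T$, certificate $C$, tolerance $g$}
\KwOutput{The set $H$ of hidden triples}
$H\gets\emptyset$; compute all counters $h[u,v]$ by \Cref{lem:count}\;
\ForEach(\tcp*[f]{Phase 1}){$(u,v)\in V^2$}{
  \If{$h[u,v]>2g$}{
    choose a uniformly random hidden triple $(u,w,v)\notin H$\;
    scan $(u,v)$, $(u,w)$, and $(w,v)$\;
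  }
}
\While(\tcp*[f]{Phase 2}){some counter is positive}{
  split $V$ at random into classes of size at most $\lceil n/k\rceil$\;
  \ForEach{pair $(u,v)$ and class $K$}{
    \lIf{exactly one hidden $(u,w,v)\notin H$ has $w\in K$}{add it to $H$}
  }
}
\Return{$H$}
\end{algorithm}

\begin{proof}
See \Cref{alg:list}. We keep the hidden triples found so far in a search tree $H$. The counter $h[u,v]$ holds the number of hidden triples $(u,w,v)$ outside $H$, and it is decremented whenever one is inserted. After sorting the sets $C[u,v]$, we can test in time $\bigo(\log n)$ whether a triple is hidden. To \emph{scan} a pair means to test the at most $3n$ triples that have it as a side, and to insert the hidden ones in $H$.

In Phase~1 we visit each pair once. If $h[u,v]>2g$, we perform a \emph{step}: we enumerate the hidden triples $(u,w,v)\notin H$, choose one uniformly at random, and scan its three sides. This sets $h[u,v]$ to zero. Counters never increase, so after Phase~1 all of them are at most $2g$.

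Phase~2 isolates the remaining triples, as is usual when listing witnesses of matrix products (cf.~\cite{Seidel95}). Let $k=\max\{4g,\lceil n^\gamma\rceil\}$. In each round, we cut a uniformly random ordering of $V$ into consecutive classes of size $\lceil n/k\rceil$, the last one possibly smaller. This is a $\gamma$-partition. We apply \Cref{lem:count} twice, with labels $\lambda_w=1$ and $\lambda_w=w$. From the results we subtract the contributions of the low triples in the certificate and of the triples in $H$. For each pair and class, this gives the number of remaining hidden triples and the sum of their middle vertices. Whenever the number is one, the sum identifies the triple.

\subparagraph*{Correctness.}
Only hidden triples enter $H$, and the algorithm stops only when all counters are zero.

\subparagraph*{Running time.}
A step of Phase~1 takes time $\otilde(n)$. It chooses among more than $2g$ triples, of which at most $g$ have no side in $Z$. So, whatever happened before, the chosen triple has a side in $Z$ with probability at least $1/2$. That side has not been scanned before, as otherwise the triple would be in $H$. This event can therefore occur at most $|Z|$ times, and the expected number of steps is at most $2|Z|$.

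In a round of Phase~2, two fixed vertices share a class with probability at most $(\lceil n/k\rceil-1)/(n-1)\le1/k$. A remaining triple competes with fewer than $2g$ others, so it is found with probability at least $1-2g/k\ge1/2$. There are at most $n^3$ triples. Hence, for every outcome of Phase~1, the expected number of rounds is $\bigo(\log n)$.

A round costs two calls to \Cref{lem:count} and $\otilde(n^2q+n^2k+|H|)$ further time. Throughout, $|H|$ is at most $2gn^2$ plus $9n$ times the number of steps of Phase~1. Finally, $n^2k=\bigo(n^{2+\gamma})$ is absorbed, because $2+\gamma\le\omega_\gamma\le(3+\omega_\gamma)/2$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:cover}]
Make the weights non-negative as in \Cref{sec:weights}. Let $R$ be the set of vertices obtained from $\lceil3(n/p)\ln n\rceil$ independent uniform samples. Run Dijkstra's algorithm from and to every $r\in R$, and set
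\[T[u,v]\coloneqq\min\Big\{L,\ \min_{r\in R}\via_{D^*}(u,r,v)\Big\}.\]
By \eqref{eq:cap}, the columns and rows of $\bar D^*$ indexed by $R$, and one index for the constant $L$, give $T$ with rank $|R|+1=\otilde(n/p)$.

Start with $M_0=\bar w$. For $0\le i<\lceil\log_2n\rceil$, compute
\[M_{i+1}[u,v]\coloneqq\min\Big\{T[u,v],\ \min_{w\in V}\via_{M_i}(u,w,v)\Big\}.\]
A vertex $w$ matters here only if $(u,w,v)$ is low with respect to $M_i$ and $T$. Then either $w\in C[u,v]$, or the triple is hidden. So it suffices to go through the certificate and the output of \Cref{lem:list}.

\subparagraph*{Correctness.}
We have $\bar D^*\le T\le L$, so $\bar D^*\le M_i\le L$ for all $i$. By induction, $M_i[u,v]=\bar D^*[u,v]$ whenever some shortest path from $u$ to $v$ in $\bar G$ has at most $2^i$ edges. Hence the last matrix is $\bar D^*$, for every choice of $R$.

\subparagraph*{Running time.}
For each pair $(u,v)$, fix an ordering of $V$ by non-decreasing $\via_{D^*}(u,\cdot,v)$. Call $R$ \emph{good} if it contains one of the first $p$ vertices of each of these orderings. It fails to be good with probability at most $n^2(1-p/n)^{3(n/p)\ln n}\le1/n$.

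Suppose that $R$ is good, and let $(u,w,v)$ be hidden with respect to some $M_i$. Let $r\in R$ be among the first $p$ vertices for $(u,v)$. From $\via_{\bar D^*}(u,w,v)\le\via_{M_i}(u,w,v)<T[u,v]\le L$ and \eqref{eq:cap} we get
\[\via_{D^*}(u,w,v)<T[u,v]\le\via_{D^*}(u,r,v).\]
Every $x$ with $\via_{D^*}(u,x,v)\le\via_{D^*}(u,w,v)$ thus precedes $r$ in the ordering. So $w$ is essential, and $(u,w,v)$ is a miss. Consequently, in every round the hidden triples have a $g$-cover of size $\tau_g$, and \Cref{lem:list} gives the claimed bound.

If $R$ is not good, we apply \Cref{lem:list} with $Z=V^2$. This adds $\otilde(n^3)/n$ to the expectation. Computing $T$ takes time $\otilde(n^3/p)$, which is absorbed. For the special case, take $p=\Theta(n^{\theta/3})$, where $\theta$ is the right-hand side of \eqref{eq:omega}.
\end{proof}

\section{Handling negative and real weights}\label{sec:weights}

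As in~\cite{PS26}, we remove negative weights with Johnson's potentials~\cite{Johnson77}. Let $\phi(v)=\min_ud(u,v)$, and for a matrix $M$ let $M_\phi[u,v]=M[u,v]+\phi(u)-\phi(v)$. The weights $(w_G)_\phi$ are non-negative, and their distance matrix is $D^*_\phi$. For every $M$,
\[\via_{M_\phi}(u,w,v)=\via_M(u,w,v)+\phi(u)-\phi(v).\]
So $M\mapsto M_\phi$ is an order-preserving bijection that preserves the inequalities defining the estimate matrix, and the new estimate matrix is $D_\phi$. For a fixed pair, all comparisons between intermediate vertices keep their outcomes. Hence $U$, $\eta$, and the set of misses do not change.

Computing $\phi$ is one single-source shortest path problem. For polynomially bounded integer weights, Goldberg's deterministic algorithm~\cite{Goldberg95} solves it in time $\bigo(n^{2.5}\log n)$. This is absorbed in \Cref{thm:det,thm:cover}, and the new weights are again polynomially bounded integers.

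For real weights we replace \Cref{lem:count}. Recall that the dominance product of $A$ and $B$ counts, for every $(u,v)$, the indices $w$ with $A[u,w]<B[w,v]$, and that its exponent satisfies $\delta<2.589$.

\begin{corollary}\label{cor:real}
For non-negative real weights, in the real RAM, APSP can be solved deterministically in time $\bigo(n^2q+n^{1+\delta+\eps}/p+|U|n)$, and by a Las Vegas algorithm in expected time $\otilde(n^2q+n^{1+\delta+\eps}/p+\tau_0n)$. For suitable $p$ and $q=\Theta(p)$, the first two terms are $\bigo(n^{2.795})$.
\end{corollary}
\begin{proof}
Integrality was used only in \Cref{lem:equal,lem:count}. In \Cref{lem:verify}, and in \Cref{lem:list} with $g=0$, where Phase~2 is never entered, we only need the number of low triples of each pair. For each index $r$, compute the dominance product of the matrices with entries $M[u,w]-X[u,r]$ and $Y[r,v]-M[w,v]$, as in~\cite{CVX23,PS26}. Its entry $(u,v)$ is the required number whenever $r=r_{uv}$. There are $\otilde(n/p)$ indices. For the last claim, take $p=\Theta(n^{0.7944})$ and use $\delta\le(13-\sqrt7)/4<2.5886$.
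\end{proof}

Negative real weights add the cost of computing $\phi$. This is $n^{2+o(1)}$ with high probability, by the Las Vegas algorithm of Hair, Li, Li, and Zhang~\cite{HLLZ26}.

\section{The learning problem has a constant-factor approximation}\label{sec:learn}

Whether a vertex is essential depends on the graph but not on the certificate. This makes the learning problem a covering problem, to which threshold rounding applies.

\begin{proof}[Proof of \Cref{thm:learn}]
Solve APSP in every $G_i$ and find the essential vertices. Then solve the following linear program, in non-negative variables $x_{uwv}$, $y^i_{uv}$, and $s^i_{uwv}$:
\begin{align*}
\text{minimize}\quad&\textstyle\sum_i\sum_{u,v}y^i_{uv}\\
\text{subject to}\quad&\textstyle\sum_wx_{uwv}\le q&&\text{for all }u,v,\\
&\textstyle\sum_ws^i_{uwv}\le g&&\text{for all }i,u,v,\\
&x_{uwv}+y^i_{uv}+y^i_{uw}+y^i_{wv}+s^i_{uwv}\ge1&&\text{if $w$ is essential for $(u,v)$ in $G_i$.}
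\end{align*}

Consider any certificate $C$ with sets of size $q$, and let $Z_i$ be a smallest $g$-cover of its misses in $G_i$. Set $x_{uwv}=[w\in C[u,v]]$ and $y^i_{uv}=[(u,v)\in Z_i]$, and let $s^i_{uwv}$ indicate the misses in $G_i$ with no side in $Z_i$. This solution is feasible. Hence the optimum of the program is at most $\min_C\sum_i\tau_g(G_i,C,p)$.

Now take an optimal solution and define
\[\hat C[u,v]=\{w\colon x_{uwv}\ge1/5\},\qquad\hat Z_i=\{(u,v)\colon y^i_{uv}\ge1/5\}.\]
Then $|\hat C[u,v]|\le5q$, and $\sum_i|\hat Z_i|$ is at most five times the optimum. If $(u,w,v)$ is a miss of $\hat C$ in $G_i$ with no side in $\hat Z_i$, the first four terms of its constraint are less than $1/5$, so $s^i_{uwv}>1/5$. Each pair has at most $5g$ such misses. Thus $\hat Z_i$ is a $5g$-cover, as required.

For $g=0$, all variables $s^i_{uwv}$ vanish, and we round at $1/4$ instead. One of the four remaining terms of each constraint is at least $1/4$, so $\hat Z_i$ is a $0$-cover. This gives the factors $4$. The comparison with $\eta$ is \Cref{lem:compare}. Finally, the sets $\hat C[u,v]$ can be padded to a common size, since adding vertices creates no misses.
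\end{proof}

\end{document}
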